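\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Sys}{\mathsf{S}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\Pois}{Pois}

\begin{document}
\title{On the existence of deformation quantizations of gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gerbe on a manifold of sufficiently large dimension either can be quantized along every Poisson structure, or the Poisson structures along which it can be quantized form a complete analytic, hence non-Borel, set. Moreover, every $\Sigma^1_1$ set of integers is the set of quantizable terms in an arithmetic progression of gerbes on a closed regular Poisson manifold.
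\end{abstract}

\maketitle

\section{Introduction}
By the theorem of M.~Kontsevich (\cite{K03}), every Poisson structure on a $C^\infty$ manifold $X$ is the quasi-classical limit of a star-product. When algebras are replaced by DQ-algebroids (\cite{Kash}, \cite{K01}, \cite{KS}) the existence problem acquires a second variable. The classical limit is now a twisted form $\mathcal{S}$ of $\mathcal{O}_X$, that is, a gerbe, and one asks along which Poisson structures $\pi$ it can be deformed.

For symplectic $\pi$ the answer is topological: the class $[\mathcal{S}]_{dR}\in H^3_{dR}(X)$ must vanish (\cite{BGNT07}). For general $\pi$, P.~Bressler, A.~Gorokhovsky, R.~Nest and B.~Tsygan showed in \cite{BGNT17} that the class of a deformable gerbe lifts to Deligne--Poisson cohomology. We call this the \emph{lifting condition}. Their formality theorem (\cite{BGNT15}) turns the existence problem into an infinite sequence of non-linear differential equations. One would like to complete the lifting condition to a criterion which decides whether these equations can be solved.

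In this paper we determine exactly how complicated such a criterion has to be. The main result (Theorem \ref{thm: dichotomy}) applies to every gerbe on every manifold whose dimension exceeds an absolute constant.
\begin{quote}
\emph{If $[\mathcal{S}]_{dR}=0$, then $\mathcal{S}$ can be deformed along every Poisson structure. If $[\mathcal{S}]_{dR}\neq 0$, then the Poisson structures along which $\mathcal{S}$ can be deformed form a complete analytic set. This remains true within a compact family of Poisson structures which all satisfy the lifting condition.}
\end{quote}
The first assertion is immediate from \cite{BGNT15}; the content is in the other two. A complete analytic set is not Borel. Thus, as soon as $[\mathcal{S}]_{dR}\neq 0$, existence cannot be decided by any countable collection of tests obtained from $\pi$ by continuous operations and passages to the limit. This applies, for instance, to the basic gerbe on $SU(n)$ for large $n$.

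Our second result fixes $\pi$ and varies the gerbe. For every set $A\subseteq\Z$ of class $\Sigma^1_1$ we construct a closed manifold, a regular real-analytic Poisson structure given by a finite formula, and two gerbes $\mathcal{S}$, $\mathcal{T}$ such that $\mathcal{S}\otimes\mathcal{T}^{\otimes a}$ can be deformed exactly when $a\in A$ (Theorem \ref{thm: progression}). No other sets can arise from explicit data. In particular, the problem is undecidable on a single Poisson manifold, and it is not governed by any obstruction which is additive in the class of the gerbe.

The proof has two parts. The analytic part (Theorem \ref{thm: linear}) shows that existence of a $C^\infty$ solution of a \emph{linear} differential system on a torus can express existence of an infinite branch in a tree. Each step up the tree gains one derivative, so that only an infinite branch produces a smooth solution. In the geometric part we consider cotangent bundles with a variable magnetic field. A gerbe on such a family forces the symplectic leaves to tilt in prescribed transverse directions, and a deformation exists exactly when these directions can be chosen to commute. Every linear system from the first part is equivalent to a problem of this kind.

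Undecidability results for differential equations based on Hilbert's tenth problem go back to A.~Adler (\cite{Adler}). The device of encoding a Diophantine equation in an operator which acts diagonally on monomials is taken from J.~Denef and L.~Lipshitz (\cite{DL}); see also \cite{BS}. Those results concern recursively enumerable sets and their complements, and a different mechanism is needed to leave the Borel sets. The use of trees to show that a problem has no Borel solution follows the example of M.~Foreman, D.~Rudolph and B.~Weiss (\cite{FRW}). On the geometric side we rely on the tight families of P.~\v{S}evera (\cite{S}), and we compactify supports in the manner of G.~Cavalcanti and I.~M\u{a}rcu\c{t} (\cite{CM}).

Manifolds are $C^\infty$ and second countable. Functions, forms and multi-vector fields are complex valued unless called real, and all Poisson structures which we construct are real. We make no claim about compact complex manifolds and no attempt to minimize dimensions.

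Section \ref{section: gerbes} recalls the description of deformations of gerbes by twisted Poisson structures. Section \ref{section: linear} treats linear systems on tori. Magnetic families are introduced in Section \ref{section: magnetic}, and Section \ref{section: encoding} attaches one to each linear system. The two main theorems are proved in Section \ref{section: existence}.

\section{Deformations of gerbes}\label{section: gerbes}

\subsection{Twisted Poisson structures}
Twisted forms of $\mathcal{O}_X$ are classified by $H^2(X;\mathcal{O}_X^\times)\cong H^3(X;\Z)$. As in \cite{BGNT17}, a twisted form $\mathcal{S}$ \emph{admits a deformation along} a Poisson bi-vector $\pi$ if some DQ-algebroid has classical limit $\mathcal{S}$ and associated bi-vector $\pi$. The following theorem is the only fact about DQ-algebroids which we need. A tilde denotes the map $T^*X\to TX$ defined by a bi-vector.

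\begin{thm}[\cite{BGNT15}; see \cite{BGNT17}, 8.2]\label{thm: formality}
Let $H$ be a closed $3$-form representing $[\mathcal{S}]_{dR}$. Then $\mathcal{S}$ admits a deformation along $\pi$ if and only if there is a formal series $\pi_t=t\pi+t^2\pi_2+\cdots$ of smooth bi-vector fields such that
\begin{equation}\label{MC}
[\pi_t,\pi_t]=\widetilde{\pi_t}^{\wedge 3}(H).
\end{equation}
\end{thm}

For $\lambda\in\C^\times$ the substitution $\pi_t\mapsto\lambda^{-1}\pi_{\lambda t}$ turns solutions for $H$ into solutions for $\lambda H$, also modulo any power of $t$. Non-zero constant factors in front of $H$ are therefore irrelevant, and we shall ignore them.

\subsection{The lifting condition}
Let $\Pi$ be the cotangent Lie algebroid of $\pi$, so that $\Omega^\bullet_\Pi$ is the complex of multi-vector fields with differential $[\pi,\cdot]$. We say that $\mathcal{S}$ satisfies the \emph{lifting condition} for $\pi$ if its class lies in the image of
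\[
H^2(X;\mathcal{O}_X^\times\to\Omega^1_\Pi\to\Omega^{2,cl}_\Pi)\longrightarrow H^2(X;\mathcal{O}_X^\times).
\]

\begin{lemma}[cf.\ \cite{BGNT17}, 8.3]\label{lemma: lifting}
If \eqref{MC} has a solution modulo $t^4$, then the lifting condition holds.
\end{lemma}
\begin{proof}
The coefficient of $t^3$ shows that $\widetilde{\pi}^{\wedge3}(H)$ is $[\pi,\cdot]$-exact. Choose a connective structure on $\mathcal{S}$ with a curving of curvature $H$, and apply the morphism of complexes $\Omega^\bullet_X\to\Omega^\bullet_\Pi$. The resulting $\Pi$-connective structure has a curving with curvature $[\pi,\eta]$ for a global bi-vector $\eta$. Subtracting $\eta$ makes the curving flat, which gives the required lift.
\end{proof}

\subsection{Families of symplectic manifolds}
Let $S$ and $B$ be manifolds. Forms on $S$ with values in multi-vector fields on $B$ constitute a differential graded Lie algebra under the de Rham differential $d_S$ and the Schouten bracket. In particular, for $1$-forms $\alpha,\alpha'$ on $S$, vector fields $V,V'$ on $B$ and a family $\omega$ of forms on $S$ parametrized by $B$,
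\[
[\alpha\otimes V,\alpha'\otimes V']=\alpha\wedge\alpha'\otimes[V,V'],\qquad
[\alpha\otimes V,\omega]=\alpha\wedge V(\omega).
\]
For a bi-vector $\beta$ on $B$, the bracket $[\beta,\omega]$ is, up to sign, the contraction of $\beta$ with $d_B\omega$.

An element of total degree two is a sum $\omega+v+\beta$ of a $2$-form with values in functions, a $1$-form with values in vector fields and a function with values in bi-vectors. Its graph over $TS\oplus T^*B$ is a Lagrangian sub-bundle of $T(S\times B)\oplus T^*(S\times B)$ transverse to $TB\oplus T^*S$, and every such sub-bundle arises in this way.

Let $\sigma=(\sigma_b)_{b\in B}$ be a family of symplectic forms on $S$. The graph of $\sigma$ is also the graph of a Poisson bi-vector $\pi$ on $S\times B$. Let $H$ be a closed $3$-form on $S$, pulled back to $S\times B$.

\begin{prop}[\cite{SW}; \cite{S}, Section 3]\label{prop: tight}
Up to a constant factor in $H$, solutions of \eqref{MC} correspond bijectively to formal series $\omega=\sigma+O(t)$, $v=O(t)$, $\beta=O(t)$ which satisfy $[\beta,\beta]=0$ and
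\begin{align}
d_S\beta+[v,\beta]&=0,\label{T1}\\
d_Sv+\tfrac12[v,v]+[\beta,\omega]&=0,\label{T2}\\
d_S\omega+[v,\omega]&=tH.\label{T3}
\end{align}
The correspondence is that $t^{-1}\pi_t$ and $\omega+v+\beta$ have the same graph. Solutions of \eqref{MC} modulo $t^{k+2}$ correspond to solutions of these equations modulo $t^k$.
\end{prop}
\begin{proof}
The graph of $\pi$ is transverse both to $T(S\times B)$ and to $TB\oplus T^*S$. Hence each of its formal Lagrangian deformations is a graph in both senses. By \cite{SW}, equation \eqref{MC} divided by $t^2$ says that the graph of $t^{-1}\pi_t$ is a Dirac structure twisted by a fixed multiple of $tH$. By \cite{S}, the four equations say the same of the graph of $\omega+v+\beta$; see also \cite{W} for $H=0$. In both cases the equations are the components of the twisted Courant tensor of the sub-bundle, so the equivalence also holds over $\C[t]/t^k$.
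\end{proof}

If $\beta=0$ and $\omega=\sigma$, then $t^{-1}\pi_t$ is the horizontal lift of $\pi$ for the connection $v$ on $S\times B\to S$.

\section{Linear systems on tori}\label{section: linear}

\subsection{Analytic sets}
References for this subsection are \cite{Kechris} and \cite{Rogers}. A subset of a Polish space is \emph{analytic} if it is the projection of a closed subset of a product with another Polish space. An analytic set is \emph{complete} if every analytic subset of $\N^\N$ is its preimage under a continuous map. Complete analytic sets are not Borel.

A \emph{tree} is a set of finite sequences of natural numbers closed under taking initial segments. Trees form a compact metrizable space $\Tr$, and those with an infinite branch form a complete analytic subset (\cite{Kechris}, Theorem 27.1).

The effective counterpart of an analytic set is a $\Sigma^1_1$ set. A set $A\subseteq\Z$ is $\Sigma^1_1$ if there is a decidable relation $R$ such that
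\begin{equation}\label{Kleene}
a\in A\iff \text{there is $f\in\N^\N$ with $R(a,(f(0),\dots,f(\nu-1)))$ for all $\nu\geq0$}.
\end{equation}
All arithmetical sets are $\Sigma^1_1$, and some $\Sigma^1_1$ sets are not arithmetical.

\subsection{Systems}
Let $\T=\R/\Z$ and let $\ee\colon\T\to\C^\times$ be the standard character. On $\T^n$, with coordinates $\theta_1,\dots,\theta_n$, let $D_i$ be the multiple of $\partial/\partial\theta_i$ with $D_i\ee(m\cdot\theta)=m_i\ee(m\cdot\theta)$. Put $D_0=1$. A function is smooth if and only if its Fourier coefficients $\widehat f(m)$ decrease rapidly.

\begin{definition}
A \emph{system} $\Sys$ is a finite list of linear equations in finitely many unknown functions on $\T^n$, of the following kind. The operators on the left are non-commutative polynomials over $\Z$ in $D_i$, $\ee(\pm\theta_i)$ and $b(\theta_i)$, where $b$ is a symbol. The right-hand side is $\ee(a\theta_1)$ in the first equation and zero in the others. The system is \emph{trigonometric} if $b$ does not occur.
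\end{definition}

For $b\in C^\infty(\T)$ and $a\in\Z$ we call $\Sys(b,a)$ \emph{solvable} if it has a solution in $C^\infty(\T^n)$. We omit $b$ when $\Sys$ is trigonometric. Two systems are \emph{equivalent} if they are solvable for the same pairs $(b,a)$.

A system is \emph{reduced} if $n\geq2$ and it has the form
\begin{equation}\label{reduced}
\sum_{j=1}^r\sum_{i=0}^n b_{cji}(\theta_{i(c)})\,D_if_j=\delta_{c1}\,\ee(a\theta_1),\qquad c=1,\dots,C,
\end{equation}
with $1\leq i(c)\leq n$, subject to the following normalization. The last equation reads $f_r=0$ and has $i(C)=1$, and the only other occurrence of $f_r$ is a term $D_1f_r$ in the first equation. This redundant unknown will be responsible for the lifting condition.

\begin{lemma}\label{lemma: reduced}
Every system is equivalent to a reduced one, in which the parity of $n$ may be prescribed.
\end{lemma}
\begin{proof}
For each term $G_1\cdots G_kf$, where the $G_i$ are generators, introduce unknowns $f^{(1)},\dots,f^{(k)}$ and equations $f^{(i)}-G_if^{(i+1)}=0$, with $f^{(k+1)}=f$. The original equations become linear relations with constant coefficients, and every equation now has coefficients depending on a single variable. Adjoin $f_r$ as required. Finally, adding a variable which occurs in no operator does not affect solvability, since solutions can be pulled back and restricted.
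\end{proof}

Unknowns defined on different tori may be used in one system: regard them as functions on the product and add equations $D_if=0$. For a homomorphism $\Lambda\colon\Z^q\to\Z^p$ and $f\in C^\infty(\T^q)$, let $\Lambda_*f=f\circ\lambda$, where $\lambda\colon\T^p\to\T^q$ is the transposed homomorphism. Thus
\[
\widehat{\Lambda_*f}(m)=\sum_{\Lambda m'=m}\widehat f(m').
\]
The next lemma shows that the operators $\Lambda_*$ may also be used, at the cost of further unknowns.

\begin{lemma}\label{lemma: push}
A function $g\in C^\infty(\T^p)$ equals $\Lambda_*f$ if and only if there are smooth functions $g_i$ on $\T^p\times\T^q$ with
\[
f(\theta')-g(\theta)=\sum_{i=1}^q\bigl(\ee(\theta'_i)-\ee(\lambda_i(\theta))\bigr)g_i(\theta,\theta').
\]
\end{lemma}
\begin{proof}
After the substitution $\theta'\mapsto\theta'+\lambda(\theta)$, the claim is that the functions $\ee(\theta_i')-1$ generate the ideal of the subtorus $\theta'=0$. This follows by setting the variables $\theta'_i$ to zero one at a time, because $\ee-1$ has a single, simple zero on $\T$.
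\end{proof}

\subsection{Chains}
For each $q$ fix an injective map $\langle\,\cdot\,\rangle\colon\Z^q\to\Z_{>0}$, given by an integer polynomial, such that $\langle m\rangle\geq\max|m_i|$. To obtain one, apply $m\mapsto2m^2+m$ to each entry, combine the results by the pairing $(u,u')\mapsto(u+u')^2+u$, and add $1$.

Let $P(\nu,m,m',k)$ be an integer polynomial, where $k=(k^1,\dots,k^l)$ and $l\geq 1$. A \emph{$P$-chain from $a$} is a sequence $(m_\nu,k_\nu)_{\nu\geq0}$ in $\Z\times\Z^l$ such that $m_0=a$ and $P(\nu,m_\nu,m_{\nu+1},k_\nu)=0$ for all $\nu$. For $L\subseteq\N$ let
\[
b_L(\theta)=\sum_{k\in L}2^{-k}\ee(k\theta).
\]
The map $L\mapsto b_L$ is continuous from $2^\N$ to $C^\infty(\T)$.

\begin{prop}\label{prop: chains}
Let $P$ be as above.
\begin{enumerate}
\item There is a trigonometric system $\Sys$ such that $\Sys(a)$ is solvable if and only if there is a $P$-chain from $a$.
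\item There is a system $\Sys$ such that $\Sys(b_L,a)$ is solvable if and only if there is a $P$-chain from $a$ with $k_\nu^1\in L$ for all $\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Call a triple $u=(m,\rho,\nu)\in\Z^3$ a \emph{vertex} and $\nu$ its level. A \emph{jump} is an element $\tau=(m,\rho,\nu,s,m',k,p)\in\Z^{l+6}$ with
\[
P(\nu,m,m',k)=0,\qquad s=\langle m,\rho,\nu,m',k,p\rangle .
\]
It leaves the vertex $(m,\rho,\nu)$ at time $s$ and enters the vertex $(m',s,\nu+1)$. A jump is determined by $s$, and $s>0$. Therefore \emph{at most one jump enters any vertex, and none enters $(a,0,0)$}.

The unknowns are a function $w$ on $\T^4$ and a function $f$ on $\T^{l+6}$. We label angles by the corresponding Fourier indices, with $\theta_m$ on $\T^4$ as the first angle. Let $\Lambda\tau=(m,\rho,\nu,s)$ and $\Lambda'\tau=(m',s,\nu,0)$. The equations are
\begin{gather*}
(D_s+D_\nu+1)(w+\Lambda_*f)-D_s\bigl(\ee(\theta_s)w\bigr)-\ee(\theta_\nu)\Lambda'_*f=\ee(a\theta_m),\\
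P(D_\nu,D_m,D_{m'},D_k)f=0,\qquad
\bigl(D_s-\langle D_m,D_\rho,D_\nu,D_{m'},D_k,D_p\rangle\bigr)f=0 .
\end{gather*}
The last two say that $\widehat f$ is supported on jumps. The first then says that, for all vertices $u$ and all $s\in\Z$,
\begin{equation}\label{flow}
(s+\nu+1)\bigl(\widehat w(u,s)+\mathrm{out}(u,s)\bigr)=s\,\widehat w(u,s-1)+\delta_{s0}\,\mathrm{in}(u).
\end{equation}
Here $\mathrm{out}(u,s)$ is the sum of $\widehat f$ over the jumps leaving $u$ at time $s$. The number $\mathrm{in}(u)$ is $1$ if $u=(a,0,0)$, is $\widehat f(\tau)$ if a jump $\tau$ enters $u$, and is zero otherwise. For $\nu,s\geq0$ put
\[
\mathrm{B}(\nu,s)=\frac{\nu!\,s!}{(s+\nu+1)!}=\int_0^1x^s(1-x)^\nu\,dx .
\]

Suppose that $w,f$ is a smooth solution. Let $u$ be a vertex of level $\nu\geq0$ with $\mathrm{in}(u)\neq0$. If $\widehat f$ vanished on all jumps leaving $u$, then \eqref{flow} would give $\widehat w(u,s)=\mathrm{in}(u)\mathrm{B}(\nu,s)$ for all $s\geq0$. This decreases only like $s^{-\nu-1}$, which contradicts the smoothness of $w$. Hence some jump $\tau$ with $\widehat f(\tau)\neq0$ leaves $u$, and the vertex $u'$ which it enters has $\mathrm{in}(u')\neq0$. Starting from $(a,0,0)$ we obtain an infinite sequence of consecutive jumps, and thus a $P$-chain.

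Conversely, let a $P$-chain be given, and choose arbitrary integers $p_\nu$. Define inductively
\[
\rho_0=0,\qquad \rho_{\nu+1}=s_\nu=\langle m_\nu,\rho_\nu,\nu,m_{\nu+1},k_\nu,p_\nu\rangle .
\]
These data give vertices $u_\nu=(m_\nu,\rho_\nu,\nu)$ and jumps $\tau_\nu$ from $u_\nu$ to $u_{\nu+1}$. Let $\varepsilon_0=1$ and $\varepsilon_{\nu+1}=\varepsilon_\nu\mathrm{B}(\nu,s_\nu)$. Set
\[
\widehat w(u_\nu,s)=\varepsilon_\nu\mathrm{B}(\nu,s)\quad(0\leq s<s_\nu),\qquad \widehat f(\tau_\nu)=\varepsilon_{\nu+1},
\]
and let all other coefficients vanish. Then \eqref{flow} holds.

It remains to check rapid decrease. Fix $N$. We have $\mathrm{B}\leq1$, and $\mathrm{B}(\nu,s)\leq\mathrm{B}(N,s)\leq N!\,(s+1)^{-N}$ for $\nu\geq N$. Hence, for $\nu>N$,
\[
\widehat f(\tau_\nu)\leq N!\,(s_\nu+1)^{-N},\qquad
\widehat w(u_\nu,s)\leq (N!)^2(\rho_\nu+1)^{-N}(s+1)^{-N}.
\]
The entries of $\tau_\nu$ are at most $s_\nu$ in absolute value, and those of $u_\nu$ are at most $\rho_\nu+1$. Only finitely many non-zero coefficients have $\nu\leq N$. Thus $w$ and $f$ are smooth.

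(2) We add the requirement that
\begin{equation}\label{oracle}
\widehat f(\tau)=\widehat b(k^1)\,\widehat{f'}(\tau)\quad\text{for some smooth function $f'$ on $\T^{l+6}$.}
\end{equation}
To express it by equations, take a new angle $\theta_*$ and unknowns $f'',g$ on $\T^{l+6}\times\T$, and impose
\[
b(\theta_*)f'=f''+(D_*-D_{k^1})g,\qquad (D_*-D_{k^1})f''=0,\qquad f=f''|_{\theta_*=0}.
\]
For any smooth $f'$ the first two equations are solvable, and they force $f''$ to be the part of the Fourier series of $b(\theta_*)f'$ on which the new index equals $k^1$. The third equation, which is covered by Lemma \ref{lemma: push}, is then \eqref{oracle}.

Let $b=b_L$. By \eqref{oracle}, $\widehat f$ is supported on jumps with $k^1\in L$, so the chain extracted above has $k^1_\nu\in L$. Conversely, given such a chain, choose $p_\nu=2^{k^1_\nu}$. Then $\widehat{f'}(\tau_\nu)=p_\nu\widehat f(\tau_\nu)\leq s_\nu\widehat f(\tau_\nu)$ defines a smooth function satisfying \eqref{oracle}.
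\end{proof}

\begin{thm}\label{thm: linear}
{~}
\begin{enumerate}
\item For every $\Sigma^1_1$ set $A\subseteq\Z$ there is a trigonometric system $\Sys$ such that $\Sys(a)$ is solvable if and only if $a\in A$.
\item There are a system $\Sys$ and a continuous map $\Tr\to C^\infty(\T)$, $\mathfrak{t}\mapsto b_{\mathfrak t}$, such that $\Sys(b_{\mathfrak t},0)$ is solvable if and only if $\mathfrak t$ has an infinite branch.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Write $A$ as in \eqref{Kleene}, and number effectively all pairs $(a,\mathbf{s})$, where $\mathbf{s}$ is a finite sequence. Consider the triples $(\nu,m,m')$ of the following two kinds:
\begin{itemize}
\item $\nu=0$, $m'$ is the number of $(m,\varnothing)$, and $R(m,\varnothing)$ holds;
\item $\nu>0$, $m$ and $m'$ are the numbers of $(a,\mathbf{s})$ and $(a,\mathbf{s}')$, the sequence $\mathbf{s}'$ extends $\mathbf{s}$ by one term, and $R(a,\mathbf{s}')$ holds.
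\end{itemize}
They form a recursively enumerable subset of $\Z^3$. By the theorem of Davis, Putnam, Robinson and Matiyasevich (\cite{Mat}), it is the projection of the set of integer zeros of an integer polynomial $P(\nu,m,m',k)$. A $P$-chain from $a$ exists if and only if $a\in A$.

(2) Number the finite sequences, giving the empty one the number $0$. Take $l=1$ and $P=k-\langle m,m'\rangle$. Let $L(\mathfrak t)$ consist of the integers $\langle m,m'\rangle$ such that the sequence with number $m'$ lies in $\mathfrak t$ and extends the sequence with number $m$ by one term. The set $L(\mathfrak t)$ depends continuously on $\mathfrak t$, and $P$-chains from $0$ with all $k_\nu\in L(\mathfrak t)$ are the infinite branches of $\mathfrak t$. Put $b_{\mathfrak t}=b_{L(\mathfrak t)}$.
\end{proof}

\section{Magnetic families}\label{section: magnetic}

\subsection{Magnetic data}
Let $B=\R^d/\Z^d$, with coordinates $z_1,\dots,z_d$ on $\R^d$. Let $(x_I)$ be a finite family of further angular variables.

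\begin{definition}
A \emph{magnetic datum} is a finite family of real forms
\[
\alpha_w=\alpha^0_w+\sum_{j=1}^d z_j\kappa_{jw},
\]
where $\alpha_w^0$ and $\kappa_{jw}$ are linear combinations of the $dx_I$ with coefficients in $C^\infty(B)$, such that $z\mapsto(\alpha_w(z))_w$ is an immersion of $\R^d$.
\end{definition}

Let $T$ be the torus with coordinates $x_I$, $y_w$ and $y_{jw}$. For $z\in\R^d$ consider the constant $2$-form on $T$ given by
\[
\mu_z=\sum_w\alpha_w\wedge dy_w+\sum_{j,w}\kappa_{jw}\wedge dy_{jw}
=\sum_w\alpha_w^0\wedge dy_w+\sum_{j,w}\kappa_{jw}\wedge(dy_{jw}+z_j\,dy_w).
\]
An element $\gamma\in\Z^d$ acts on $\R^d$ by translation, and on $T$ by $y_{jw}\mapsto y_{jw}-\gamma_jy_w$, the other coordinates being fixed. The second expression shows that the family $\mu$ is invariant. So is any form
\[
H=\sum_w h_w\wedge dy_w,
\]
where the $h_w$ are constant linear combinations of the $dx_I\wedge dx_J$. Fix such a form.

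\subsection{The associated Poisson manifolds}\label{subsection: models}
We use a map $g\colon F\to T$ of one of two kinds.
\begin{enumerate}
\item[(a)] $F=T$ and $g$ is the identity.
\item[(b)] Write $T=\T^3\times T'$, where the coordinates of $\T^3$ are three of the variables $x_I,y_w$. For a closed connected oriented $3$-manifold $Y$ let $F=(Y\#\T^3)\times T'$, and let $g$ be induced by a smooth map of degree one collapsing the summand $Y$.
\end{enumerate}
The formula defining the action of $\Z^d$ on $T$ also defines an action on $F$, and $g$ is equivariant.

The map $g^*$ is injective on cohomology, and
\begin{equation}\label{splitting}
H^\bullet(F)=g^*H^\bullet(T)\oplus J^\bullet,\qquad g^*H^\bullet(T)\cdot J^\bullet\subseteq J^\bullet,\qquad J^1\cdot J^1\subseteq J^2 .
\end{equation}
Here $J^\bullet=0$ in case (a), and $J^\bullet=(H^1(Y)\oplus H^2(Y))\otimes H^\bullet(T')$ in case (b). The first inclusion holds because classes of positive degree from the two summands of a connected sum have zero product.

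For $k\geq0$ let $S=T^*F\times\R^{2k}$, with its standard symplectic form $\sigma^{st}$. We identify forms on $F$ with their pull-backs to $S$. The forms
\[
\sigma_z=\sigma^{st}+g^*\mu_z
\]
are symplectic. The corresponding Poisson structure on $S\times\R^d$ and the form $g^*H$ descend to
\[
E=(S\times\R^d)/\Z^d ,
\]
where $\Z^d$ acts on $T^*F$ by cotangent lifts and trivially on $\R^{2k}$. We denote the Poisson structure on $E$ by $\pi$.

The manifold $E$ is a vector bundle over the closed manifold $Q=(F\times\R^d)/\Z^d$. Up to signs, $\pi$ is the sum of the canonical bi-vector of $T^*F$, the constant bi-vector of $\R^{2k}$ and the vertical lift of $g^*\mu$. With respect to dilations of $E$ these are homogeneous of degrees $-1$, $-2$ and $-2$.

\subsection{Commuting vector fields}
Let $V=(V_I)$ be a family of complex vector fields on $B$, regarded also as periodic fields on $\R^d$. On forms in the $dx_I,dy_w,dy_{jw}$ with coefficients depending on $z$, define
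\[
d_V=\sum_I dx_I\wedge V_I .
\]
We consider the equations
\begin{gather}
d_V\alpha_w=h_w,\qquad d_V\kappa_{jw}=0,\label{V1}\\
[V_I,V_J]=0.\label{V2}
\end{gather}
Note that \eqref{V1} is equivalent to $d_V\mu=H$, and that \eqref{V2} implies $d_V^2=0$. Let $\xi_I$ be the vertical lift of $g^*dx_I$ to $T^*F$.

\begin{prop}\label{prop: magnetic}
Consider equation \eqref{MC} on $E$ for the form $g^*H$.
\begin{enumerate}
\item If $V$ satisfies \eqref{V1}, then $t\pi+t^2\pi_2$ is a solution modulo $t^4$, where $\pi_2$ is a constant multiple of $\sum_I\xi_I\wedge V_I$. If $V$ also satisfies \eqref{V2}, then this is an exact solution.
\item If there is a solution modulo $t^5$, then some $V$ satisfies \eqref{V1} and \eqref{V2}.
\end{enumerate}
\end{prop}
\begin{proof}
We apply Proposition \ref{prop: tight} on $S\times\R^d$. The group $\Z^d$ acts on the two factors separately, so the correspondence is equivariant.

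(1) Put $\omega=\sigma$, $\beta=0$ and $v=t\sum_Ig^*dx_I\otimes V_I$. Equation \eqref{T3} follows from \eqref{V1}. Equation \eqref{T2} holds modulo $t^2$, and exactly if \eqref{V2} holds. The other equations are trivial. The horizontal lift of $\pi$ is $\pi\pm t\sum_I\xi_I\wedge V_I$. There is no quadratic term, because $\pi$ vanishes on pairs of forms pulled back from $F$.

(2) Write $\omega=\sigma+t\omega_1+\cdots$, $v=tv_1+t^2v_2+\cdots$ and $\beta=t\beta_1+t^2\beta_2+\cdots$ for the corresponding invariant solution of \eqref{T1}--\eqref{T3} modulo $t^3$.

By \eqref{T1}, $\beta_1$ is constant along $S$. By \eqref{T2}, $[\beta_1,\sigma]=-d_Sv_1$. Taking cohomology classes on $S$, we find that the contraction of $\beta_1$ with the differential of each coefficient of $\mu$ vanishes. These differentials span the cotangent spaces of $\R^d$ by the immersion hypothesis. Hence $\beta_1=0$ and $d_Sv_1=0$. Now \eqref{T1} shows that $\beta_2$ is constant along $S$, and the remaining equations include
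\begin{equation}\label{low order}
d_S\omega_1+[v_1,\sigma]=g^*H,\qquad d_Sv_2+\tfrac12[v_1,v_1]+[\beta_2,\sigma]=0 .
\end{equation}

Restrict all forms to the zero section $F\subset S$. Choose closed $1$-forms $e_\lambda$ representing a basis of $H^1(F)$, consisting of the pull-backs of the coordinate forms of $T$ and of representatives of a basis of $J^1$. Hodge theory on $F$ gives
\[
v_1=\sum_\lambda e_\lambda\otimes V_\lambda+d_F\zeta ,
\]
with vector fields $V_\lambda$ on $\R^d$ and a smooth family $\zeta$ of such fields parametrized by $F$. Since $d_F$ is a derivation of the bracket, the last term contributes only exact forms to \eqref{low order}.

Let $V_I$ be the coefficient of $g^*dx_I$. The action of $\Z^d$ on $H^1(F)$ fixes the classes $g^*dx_I$ and preserves the span of the other basis elements. Since $v_1$ is invariant, the $V_I$ are periodic.

Take cohomology classes in \eqref{low order} and project to $H^\bullet(T)$ along $J^\bullet$. By \eqref{splitting}, the terms involving $J^1$ disappear. Every term of $\mu$ has one factor $dx$ and one factor $dy$. Hence the terms with two factors $dx$ in the first equation give $d_V\mu=H$. For the same reason $[\beta_2,\sigma]$ has no term $dx_I\wedge dx_J$, and the coefficient of $dx_I\wedge dx_J$ in the second equation gives $[V_I,V_J]=0$.
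\end{proof}

\subsection{Extension by zero}
The bi-vector $\pi_2$ of Proposition \ref{prop: magnetic} is homogeneous of degree $-1$. Thus the following lemma applies to both $\pi$ and $\pi_2$.

\begin{lemma}[cf.\ \cite{CM}]\label{lemma: extension}
Let $E$ be a Euclidean vector bundle over a closed manifold. There is a fibre-preserving diffeomorphism $\Phi$ of $E$ onto its open unit disc bundle with the following property. If a smooth bi-vector field $\eta$ is homogeneous of degree $-j<0$, then $\Phi_*\eta$, extended by zero, is smooth on $E$. The extension depends continuously on $\eta$ in the $C^\infty$ topology.
\end{lemma}
\begin{proof}
Let $\Phi$ be a radial diffeomorphism which is the identity near the zero section and sends radius $e^s$ to radius $\varrho=1-1/s$ for large $s$. Away from the zero section $\eta=e^{-js}(\eta_0+\partial_s\wedge\eta_1)$, where $\eta_0$ and $\eta_1$ are fields on the unit sphere bundle. Now $\partial_s=(1-\varrho)^2\partial_\varrho$, and $e^{-js}=e^{-j/(1-\varrho)}$ vanishes to infinite order at $\varrho=1$. Both assertions follow.
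\end{proof}

\section{The magnetic datum of a linear system}\label{section: encoding}
Fix a reduced system \eqref{reduced} and a function $b\in C^\infty(\T)$. We abbreviate a pair of indices $(j,i)$, where $1\leq j\leq r$ and $0\leq i\leq n$, to $p$.

\subsection{The construction}
Let $B$ be the torus with real coordinates $\theta_0,\dots,\theta_n,\psi$ and complex coordinates $\varphi_p\in\C/\Z[\sqrt{-1}]$. In particular, $\dim B\equiv n \pmod 2$. The variables $x_I$ are $x_0,\dots,x_n$ together with the real and imaginary parts of complex variables $x_p$. Let $K_{cp}(\theta)=\int_0^\theta b_{cp}$, which is the sum of a linear and a periodic function.

The forms $\alpha_w$ are the real forms
\begin{equation}\label{forms1}
\alpha_1=\theta_1\,dx_2,\qquad \alpha_2=\psi\,dx_2,\qquad \psi\,dx_1,\qquad
\theta_i\,dx_{i'}+\theta_{i'}\,dx_i\quad(0\leq i\leq i'\leq n),
\end{equation}
together with the real and imaginary parts of
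\begin{gather}
\sum_{i=0}^n\bigl(\varphi_{ji}\,dx_i+\theta_i\,dx_{ji}\bigr)\qquad(1\leq j\leq r),\label{forms2}\\
\sum_p\bigl(\varphi_p\,b_{cp}(\theta_{i(c)})\,dx_{i(c)}+K_{cp}(\theta_{i(c)})\,dx_p\bigr)-\delta_{c1}\,\ee(\theta_0+\psi)\,dx_{i(c)}\qquad(1\leq c\leq C).\label{forms3}
\end{gather}
These forms are affine in the coordinates, with periodic coefficients. Every coordinate occurs as a coefficient in \eqref{forms1} or \eqref{forms2}, so the immersion hypothesis holds and we have a magnetic datum. Each form $\kappa_{jw}$ is either constant or a function of $\theta_i$ times $dx_i$.

For $a\in\Z$ put
\begin{equation}\label{Ha}
H_a=dx_1\wedge dx_2\wedge(dy_1+a\,dy_2).
\end{equation}
That is, $h_1=dx_1\wedge dx_2$, $h_2=a\,dx_1\wedge dx_2$, and the other $h_w$ vanish. The magnetic datum does not depend on $a$ and depends continuously on $b$. The tori $B$ and $T$ and the action of $\Z^d$ depend on neither.

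\subsection{Solvability}
\begin{prop}\label{prop: encoding}
For this magnetic datum and $H=H_a$:
\begin{enumerate}
\item equations \eqref{V1} always have a solution;
\item equations \eqref{V1} and \eqref{V2} have a common solution if and only if $\Sys(b,a)$ is solvable.
\end{enumerate}
\end{prop}
\begin{proof}
We first make \eqref{V1} explicit. The last forms in \eqref{forms1} give $d_V\theta_i=\lambda_i\,dx_i$ for some functions $\lambda_i$ when $i=i'$, and $\lambda_i=\lambda_{i'}$ when $i<i'$. The form $\alpha_1$ gives $\lambda_1=1$. The two forms containing $\psi$ give $d_V\psi=a\,dx_1$. Thus the equations for \eqref{forms1} are equivalent to
\begin{equation}\label{base}
d_V\theta_i=dx_i\quad(0\leq i\leq n),\qquad d_V\psi=a\,dx_1 .
\end{equation}
These imply $d_V\kappa_{jw}=0$. Assume \eqref{base} and put $u_p=d_V\varphi_p-dx_p$. Applying $d_V$ to \eqref{forms2} and \eqref{forms3} gives the equations
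\begin{gather}
\sum_{i=0}^nu_{ji}\wedge dx_i=0,\label{U1}\\
\Bigl(\sum_pb_{cp}\,u_p-\delta_{c1}\,d_V\ee(\theta_0+\psi)\Bigr)\wedge dx_{i(c)}=0.\label{U2}
\end{gather}
The conjugate forms give the analogous equations for $d_V\overline{\varphi}_p-d\overline{x}_p$. If $V$ is real, these follow from \eqref{U1} and \eqref{U2} by conjugation. Any choice of forms $u_p$ with periodic coefficients determines, together with \eqref{base}, a unique real family $V$.

(1) By \eqref{base}, $d_V\ee(\theta_0+\psi)=\chi\,(dx_0+a\,dx_1)$, where $\chi$ is a constant multiple of $\ee(\theta_0+\psi)$. Put
\[
u_{r1}=\chi\,(dx_0+a\,dx_1),\qquad u_{r0}=\chi\,dx_1,
\]
and let the other $u_p$ vanish. Then \eqref{U1} holds. By the normalization of reduced systems, only the first and last equations of \eqref{U2} involve these two forms. The first holds by the choice of $u_{r1}$, and the last reads $u_{r0}\wedge dx_1=0$.

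(2) Suppose that $(f_j)$ solves $\Sys(b,a)$. Put
\[
G_{ji}=\ee(\theta_0+\psi-a\theta_1)\,D_if_j .
\]
Let $V$ be the real family defined by \eqref{base} and $d_V(\varphi_p-G_p)=dx_p$. Its members are constant in the coordinates $\theta_i,\psi,\varphi_p-G_p$, so they commute, and $u_p=d_VG_p$. Since $d_V(\psi-a\theta_1)=0$, the form $\sum_iG_{ji}\,dx_i$ is a constant multiple of $d_VG_{j0}$. Applying $d_V$ gives \eqref{U1}. By \eqref{reduced}, $\sum_pb_{cp}G_p=\delta_{c1}\ee(\theta_0+\psi)$. Applying $d_V$ and multiplying by $dx_{i(c)}$ gives \eqref{U2}.

Conversely, let $V$ be a complex solution of \eqref{V1} and \eqref{V2}. By \eqref{U1} and Cartan's lemma, each $u_p$ is a combination of $dx_0,\dots,dx_n$ alone. The same holds for $d_V\overline{\varphi}_p-d\overline{x}_p$. Together with \eqref{base}, this shows that the fields $V_I$ indexed by $\operatorname{Re}x_p$ and $\operatorname{Im}x_p$ are the coordinate fields of $\operatorname{Re}\varphi_p$ and $\operatorname{Im}\varphi_p$. By \eqref{V2}, the coefficients of all $V_I$, and hence those of the $u_p$, are independent of the variables $\varphi$.

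On functions of $\theta$ and $\psi$ the field $V_i$ acts as $\partial/\partial\theta_i+a\delta_{i1}\partial/\partial\psi$, which is tangent to the subtorus $\psi=a\theta_1$. Restrict to this subtorus, identify it with $\T^{n+1}$, and write $d\theta_i$ for $dx_i$. Then $d_V$ becomes the de Rham differential. Since $d_V^2=0$, the $u_p$ become closed $1$-forms, and they satisfy \eqref{U1} and \eqref{U2} with $\ee(\theta_0+a\theta_1)$ in place of $\ee(\theta_0+\psi)$.

The coefficients $b_{cp}$ do not depend on $\theta_0$. We may therefore replace each $u_p$ by its component of frequency one in $\theta_0$. By Cartan's homotopy formula for $\partial/\partial\theta_0$, we then have $u_p=d(\ee(\theta_0)f_p)$ with $f_p\in C^\infty(\T^n)$. Equations \eqref{U1} and \eqref{U2} now say that the forms
\[
\ee(\theta_0)\sum_{i=0}^nf_{ji}\,d\theta_i,\qquad
\ee(\theta_0)\Bigl(\sum_pb_{cp}f_p-\delta_{c1}\ee(a\theta_1)\Bigr)d\theta_{i(c)}
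\]
are closed. The coefficients of $d\theta_0\wedge d\theta_i$ in their differentials give $f_{ji}=D_if_{j0}$ and $\sum_pb_{cp}f_p=\delta_{c1}\ee(a\theta_1)$. Hence $(f_{j0})$ solves $\Sys(b,a)$.
\end{proof}

\section{The existence problem}\label{section: existence}

\subsection{Gerbes on a fixed Poisson manifold}
\begin{thm}\label{thm: progression}
Let $A\subseteq\Z$ be a $\Sigma^1_1$ set. There are a closed nilmanifold $X$, a real-analytic regular Poisson structure $\pi$ on $X$ whose leaves are the fibres of a torus bundle, and twisted forms $\mathcal{S}$, $\mathcal{T}$ of $\mathcal{O}_X$ such that:
\begin{enumerate}
\item $\mathcal{S}\otimes\mathcal{T}^{\otimes a}$ satisfies the lifting condition for every $a\in\Z$;
\item $\mathcal{S}\otimes\mathcal{T}^{\otimes a}$ admits a deformation along $\pi$ if and only if $a\in A$.
\end{enumerate}
\end{thm}
\begin{proof}
Take the trigonometric system of Theorem \ref{thm: linear}(1), reduce it, and form the magnetic datum of Section \ref{section: encoding}. Construct $E$ with $F=T$ and $k=0$. Let $X$ be the quotient of $E$ by fibrewise translations by the constant $1$-forms on $T$ with integer periods. This is a torus bundle over $B$ with unipotent linear monodromy, hence a nilmanifold. The Poisson structure descends to $X$, and so do the bi-vectors $\pi_2$ of Proposition \ref{prop: magnetic}(1).

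The coordinates $x_1,x_2,y_1,y_2$ define a map $X\to\T^4$. Let $\mathcal{S}$ and $\mathcal{T}$ correspond to the pull-backs of the integral classes of $dx_1\wedge dx_2\wedge dy_1$ and $dx_1\wedge dx_2\wedge dy_2$. Then $H_a$ represents the class of $\mathcal{S}\otimes\mathcal{T}^{\otimes a}$.

Assertion (1) follows from Proposition \ref{prop: encoding}(1), Proposition \ref{prop: magnetic}(1) and Lemma \ref{lemma: lifting}. If $a\in A$, then Proposition \ref{prop: encoding}(2) and Proposition \ref{prop: magnetic}(1) give a solution of \eqref{MC} on $X$. Conversely, a solution on $X$ pulls back to the covering $E$, and Propositions \ref{prop: magnetic}(2) and \ref{prop: encoding}(2) show that $a\in A$. Theorem \ref{thm: formality} now gives (2).
\end{proof}

\begin{cor}
{~}
\begin{enumerate}
\item There is a closed regular real-analytic Poisson manifold $(X,\pi)$ for which no algorithm decides, given a class in $H^3(X;\Z)$, whether the corresponding gerbe admits a deformation along $\pi$. The set of such classes is not even arithmetical.
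\item The classes of gerbes which admit a deformation along a given Poisson structure need not form a subgroup of $H^3(X;\Z)$. In particular, they are not in general the kernel or the image of a homomorphism.
\end{enumerate}
\end{cor}
\begin{proof}
Take for $A$ a non-arithmetical $\Sigma^1_1$ set in (1), and $\{0,1\}$ in (2).
\end{proof}

\begin{remark}
The coefficients of $\pi$ in Theorem \ref{thm: progression} are polynomials in the coordinates and in trigonometric functions of them, with computable constants. For data of this kind the set of deformable classes is always $\Sigma^1_1$. Indeed, a series $\pi_t$ can be coded by an element of $\N^\N$ in such a way that smoothness and \eqref{MC} become arithmetical conditions. Thus the class of sets in the theorem cannot be enlarged.
\end{remark}

\subsection{Poisson structures for a fixed gerbe}
Let $\Pois(X)$ be the space of real Poisson structures on $X$, with the topology of $C^\infty$ convergence on compact sets. It is closed in a separable Fr\'echet space, hence Polish. Let $\Pois(X,\mathcal{S})$ be the subset of those along which $\mathcal{S}$ admits a deformation.

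\begin{lemma}\label{lemma: cycle}
Suppose that $\dim X\geq3$ and that $H$ is a closed, non-exact $3$-form on $X$. There are a closed connected oriented $3$-manifold $Y$ and a map $f\colon Y\to X$ such that $f^*TX$ is trivial and $\int_Yf^*H\neq0$.
\end{lemma}
\begin{proof}
After passing to a component and, if necessary, to the orientation cover, we may assume that $X$ is connected and oriented. Let $X'\to X$ be the bundle of oriented orthonormal frames. Its fibre is a connected group with no rational homology in degrees one and two. The Serre spectral sequence shows that $H_3(X';\Q)\to H_3(X;\Q)$ is onto. By Thom's theorem (\cite{Thom}), $H_3(X';\Q)$ is spanned by images of closed connected oriented $3$-manifolds. On one of them the integral of $H$ is non-zero, and $TX$ is trivial over $X'$.
\end{proof}

\begin{thm}\label{thm: dichotomy}
There is an integer $d_0$ with the following property. Let $X$ be a manifold of dimension at least $d_0$, and let $\mathcal{S}$ be a twisted form of $\mathcal{O}_X$.
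\begin{enumerate}
\item If $[\mathcal{S}]_{dR}=0$, then $\Pois(X,\mathcal{S})=\Pois(X)$.
\item If $[\mathcal{S}]_{dR}\neq0$, then $\Pois(X,\mathcal{S})$ is a complete analytic subset of $\Pois(X)$; in particular, it is not Borel. More precisely, there is a continuous map $\mathfrak t\mapsto\pi^{\mathfrak t}$ from $\Tr$ to compactly supported Poisson structures such that $\mathcal{S}$ satisfies the lifting condition for every $\pi^{\mathfrak t}$, and admits a deformation along $\pi^{\mathfrak t}$ if and only if $\mathfrak t$ has an infinite branch.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), take $H=0$ and $\pi_t=t\pi$ in Theorem \ref{thm: formality}. By the same theorem, $\Pois(X,\mathcal{S})$ is the projection of a closed set of sequences $(\pi,\pi_2,\dots)$, so it is analytic. It remains to construct the family in (2).

Reduce the system of Theorem \ref{thm: linear}(2) in two ways, with $n$ even and with $n$ odd, and form the corresponding magnetic data. Let $d_0$ be the larger of the two numbers $2(\dim B+\dim T)+1$. Given $X$, use the version with $\dim B\equiv\dim X\pmod2$.

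Let $H$ represent $[\mathcal{S}]_{dR}$, let $f\colon Y\to X$ be as in Lemma \ref{lemma: cycle}, and put $\lambda=\int_Yf^*H$. Construct $F$ as in \ref{subsection: models}(b), taking $x_1,x_2,y_1$ as the coordinates of $\T^3$. By the choice of $d_0$ and of the parity, there is $k\geq0$ with $\dim E=\dim X$. The bundle $E\to Q$ does not depend on $\mathfrak t$, and the Poisson structure on $E$ defined by $b_{\mathfrak t}$ depends continuously on $\mathfrak t$.

We next embed $E$ in $X$. The action of $\Z^d$ does not move the factor $Y\#\T^3$ of $F$. Hence there is a map
\[
Q\longrightarrow Y\#\T^3\longrightarrow Y\xrightarrow{\ f\ }X,
\]
where the second arrow collapses the summand $\T^3$. Since $\dim X>2\dim Q$, it is homotopic to an embedding $\iota$.

The tangent bundle along the fibres of $Q\to B$ is an extension of the pull-back of $T(Y\#\T^3)$ by a flat bundle with unipotent monodromy. It is trivial, because oriented $3$-manifolds are parallelizable and extensions of smooth vector bundles split. Consequently $TQ$ and $E$ are trivial. As $\iota^*TX$ is also trivial, the normal bundle of $\iota$ is stably trivial. Its rank exceeds $\dim Q$, so it is trivial. We may thus identify $E$ with a tubular neighbourhood of $\iota(Q)$.

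Both collapsing maps of $Y\#\T^3$ have degree one. Therefore the restriction of $H$ to $E$ is cohomologous to $\lambda\,g^*H_0$, where $H_0=dx_1\wedge dx_2\wedge dy_1$ as in \eqref{Ha}. After changing $H$ by the differential of a compactly supported form, we may assume that $H=\lambda\,g^*H_0$ on the unit disc bundle $U\subset E$.

Transport the Poisson structure of $E$ to $U$ by the map $\Phi$ of Lemma \ref{lemma: extension}, and extend it by zero. This defines $\pi^{\mathfrak t}\in\Pois(X)$, continuously in $\mathfrak t$. The map $\Phi$ preserves $g^*H_0$, which is pulled back from $Q$. The bi-vectors $\pi_2$ of Proposition \ref{prop: magnetic}(1) extend by zero in the same way. Any coefficient of \eqref{MC} which holds on $U$ then holds on $X$, since the bi-vectors vanish to infinite order outside $U$.

By Propositions \ref{prop: encoding}(1) and \ref{prop: magnetic}(1), equation \eqref{MC} for $\pi^{\mathfrak t}$ always has a solution modulo $t^4$. The lifting condition follows from Lemma \ref{lemma: lifting}. If $\mathfrak t$ has an infinite branch, then $\Sys(b_{\mathfrak t},0)$ is solvable, and Propositions \ref{prop: encoding}(2) and \ref{prop: magnetic}(1) give an exact solution on $X$.

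Conversely, restrict a solution on $X$ to $U$ and pull it back by $\Phi$. By Propositions \ref{prop: magnetic}(2) and \ref{prop: encoding}(2), $\Sys(b_{\mathfrak t},0)$ is solvable, so $\mathfrak t$ has an infinite branch. Theorem \ref{thm: formality} completes the proof.
\end{proof}

\begin{remark}
Some bound on the dimension is needed. If $\dim X\leq3$, then $\pi$ has rank at most two, so $t\pi$ solves \eqref{MC} for every $H$. We do not know the least possible value of $d_0$.

In all our examples \eqref{MC} is solvable modulo $t^4$, and is solvable exactly as soon as it is solvable modulo $t^5$. The full complexity of the existence problem thus appears at the first order which the quasi-classical limit does not control.
\end{remark}

\end{document}
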